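\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=0.12\paperwidth,vmargin=0.12\paperwidth]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\lt}{\text{lower terms}}

\begin{document}

\begin{center}
{\bfseries\Large Hermitised Gaussian matrix products of arbitrary signature\\[0.7ex] and the method of moments}\\[\baselineskip]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We give a short elementary proof of the theorem of Forrester, Ipsen and Liu on the eigenvalue density of $G^\dagger AG$, where $G$ is a rectangular complex Gaussian matrix and $A$ is a fixed, possibly indefinite, Hermitian matrix. In the basis of Schur polynomials, averaging over $G$ is both triangular and symmetric, hence diagonal. This gives all moments of the eigenvalues, and Andr\'eief's identity shows that the claimed density has the same moments. All signatures and dimensions are treated at once, and no group integral, matrix Jacobian or representation theory is used.
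\end{abstract}

\section{Introduction}

\subsection{Statement of the problem and summary of results}

Let $G$ be an $n\times N$ standard complex Gaussian matrix, i.e.\ its entries are independent with density $\pi^{-1}e^{-|z|^2}$, and let $A$ be a fixed $n\times n$ Hermitian matrix. Our subject is the joint probability density function (PDF) of the eigenvalues of
\begin{equation}\label{X}
X=G^\dagger AG.
\end{equation}
It was determined by Forrester, Ipsen and Liu, who used it to show that the map $A\mapsto G^\dagger AG$ preserves the class of polynomial ensembles, and hence to solve the product ensembles of Hermite type.

\begin{thm}[{\cite[Thm.~1]{FIL}}]\label{T1}
Let $n\le N$ and $0\le n_0\le n$, and suppose that $A$ has eigenvalues
\begin{equation}\label{a-order}
a_1<\cdots<a_{n_0}<0<a_{n_0+1}<\cdots<a_n.
\end{equation}
Almost surely, the spectrum of $X$ consists of $N-n$ zeros together with $n$ numbers
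\begin{equation}\label{x-order}
x_1<\cdots<x_{n_0}<0<x_{n_0+1}<\cdots<x_n.
\end{equation}
On the region~\eqref{x-order}, these have the PDF
\begin{equation}\label{pdf}
\prod_{l=1}^n\frac{(x_l/a_l)^{N-n}}{|a_l|\,(N-l)!}
\prod_{1\le j<k\le n}\frac{x_k-x_j}{a_k-a_j}\,
\det\big[e^{-x_i/a_j}\big]_{i,j=1}^{n_0}\,
\det\big[e^{-x_i/a_j}\big]_{i,j=n_0+1}^{n},
\end{equation}
where an empty determinant is read as $1$.
\end{thm}

The purpose of this paper is to give a simpler proof. The form of~\eqref{pdf} depends on the signature of $A$, but the symmetric moments of the eigenvalues are polynomials in $a_1,\ldots,a_n$, so they can be computed without regard to signs. We compute them directly from the Gaussian entries and compare with~\eqref{pdf}. Beyond linear algebra and the uniqueness of Fourier transforms, we quote only the identities of Cauchy and Andr\'eief.

Section~\ref{sec:schur} evaluates the moments, and Section~\ref{sec:pdf} deduces Theorem~\ref{T1}. These two sections contain the whole proof. In Section~\ref{sec:tall} we note that the same argument also covers $n>N$.

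\subsection{First motivation: earlier proofs and group integrals}

Three proofs of Theorem~\ref{T1} appear in the appendix of~\cite{FIL}. The first builds $X$ from rank-one deformations. It takes the conditional eigenvalue PDF for each step from Forrester and Rains~\cite{FR}, and integrates over interlacing regions which depend on the sign of the deformation. The second starts from a formula of~\cite{FR} for $G^\dagger AG+B$, evaluates an inverse Laplace transform, and takes the confluent limit $B\to0$. The third uses the Jacobian for diagonalisation by pseudo-unitary matrices together with the hyperbolic Harish-Chandra--Itzykson--Zuber (HCIZ) integral~\cite{Fy,FS}. The last two treat $n=N$, and need a further limit to reach $n<N$.

Later, Kieburg~\cite{Ki} avoided non-compact integrals by constructing a spherical transform on Hermitian matrices of any signature. His results apply far beyond the Gaussian case. They require the evaluation of the spherical functions, a factorisation theorem and an inversion theorem. One can also approach~\eqref{X} through the matrix Fourier transform~\cite{KR}, or the related derivative principle~\cite{KZ}, as Kumar and Sai Charan~\cite{KS} did for the difference of two Wishart matrices. This route rests on the ordinary HCIZ integral~\cite{HC,IZ}. However, by Weyl's integration formula that integral is equivalent to the case $n=N$, $n_0=0$ of Theorem~\ref{T1}, so to quote it is to assume part of the theorem. None of these results is used below.

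\subsection{Second motivation: averages of Schur polynomials}

The moment formula that we need, Proposition~\ref{P:schur}, is classical. It is usually obtained from representation theory; see James~\cite{Ja} and Hanlon, Stanley and Stembridge~\cite{HSS}. We prove it from scratch, along lines closest to the elementary theory of zonal polynomials due to Saw~\cite{Saw} and Takemura~\cite{Ta}. The triangularity in step~i) of our proof is taken from that theory. Step~ii) is a variant of the generating function argument by which Takemura identifies complex zonal polynomials with Schur polynomials, arranged so that the required symmetry is just the exchange of two independent matrices. The combination of triangularity with self-adjointness is also familiar from~\cite[Ch.~VI]{Mac}.

For products of positive matrices, Schur and Jack moments have been used to study and identify eigenvalue distributions by Gorin and Marcus~\cite{GM} and by Borodin, Gorin and Strahov~\cite{BGS}. Our contribution is to combine these ideas into a self-contained proof of Theorem~\ref{T1}, in which indefiniteness causes no extra work. We are not aware of an earlier proof of the theorem by this method.

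\section{Averages of Schur polynomials}\label{sec:schur}

\subsection{Symmetric polynomials}

Throughout, $\lambda$ and $\mu$ denote partitions, $\lambda=(\lambda_1\ge\cdots\ge\lambda_n\ge0)$, and we put $\lambda_{n+1}=0$ and $|\lambda|=\lambda_1+\cdots+\lambda_n$. Monomials $x^\lambda=x_1^{\lambda_1}\cdots x_n^{\lambda_n}$, and more general exponent vectors, are ordered lexicographically. By ``lower terms'' we mean a linear combination of smaller monomials of the same total degree.

Let $\Delta_n(x)=\det[x_j^{n-k}]_{j,k=1}^n=\prod_{j<k}(x_j-x_k)$, and let $e_k$ be the $k$-th elementary symmetric polynomial. Define
\begin{equation}\label{schur-def}
s_\lambda(x)=\frac{\det[x_j^{\lambda_k+n-k}]_{j,k=1}^n}{\Delta_n(x)}
\qquad\text{and}\qquad
E_\lambda(x)=\prod_{k=1}^n e_k(x)^{\lambda_k-\lambda_{k+1}}.
\end{equation}
Both are symmetric polynomials of the form $x^\lambda+\lt$. The leading exponent of any symmetric polynomial is a partition, so repeated subtraction of leading terms shows that both families are bases of the symmetric polynomials. More precisely:
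\begin{itemize}
\item[$(*)$] A symmetric polynomial of the form $c\,x^\lambda+\lt$ equals $c\,s_\lambda$ plus a linear combination of the $s_\mu$ with $\mu<\lambda$ and $|\mu|=|\lambda|$. The same holds with $E$ in place of $s$.
\end{itemize}
We also use Cauchy's identity~\cite[Ch.~I, (4.3)]{Mac}, which is the expansion of the double alternant $\det[(1-tx_jb_k)^{-1}]$ in powers of $t$. For small $t$ it reads
\begin{equation}\label{cauchy}
\prod_{j,k=1}^n\frac1{1-tx_jb_k}=\sum_\lambda t^{|\lambda|}s_\lambda(x)s_\lambda(b).
\end{equation}

\subsection{Triangularity and symmetry}

The law of $G$ is invariant under multiplication by unitary matrices on either side, so we may take $A=\diag(a_1,\ldots,a_n)$. In this section the $a_j$ are arbitrary real numbers. Put $W=GG^\dagger$, and let $x=(x_1,\ldots,x_n)$ be the eigenvalues of $AW$. Since $AW=(AG)G^\dagger$ and $X=G^\dagger(AG)$, the spectrum of $X$ consists of the $x_j$ and $N-n$ zeros. In particular, the $x_j$ are real. Averages are denoted by $\langle\cdots\rangle$.

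\begin{prop}\label{P:schur}
For every $a\in\mathbb R^n$ and every partition $\lambda$,
\begin{equation}\label{moments}
\langle s_\lambda(x)\rangle=c_\lambda\,s_\lambda(a),
\qquad\text{where}\qquad
c_\lambda=\prod_{k=1}^n\frac{(\lambda_k+N-k)!}{(N-k)!}.
\end{equation}
\end{prop}

\begin{proof}
We show that
\begin{equation}\label{C}
\langle s_\lambda(x)\rangle=\sum_{|\mu|=|\lambda|}C_{\lambda\mu}\,s_\mu(a)
\end{equation}
for a constant matrix $C$ which is i) triangular with diagonal entries $c_\lambda$, and ii) symmetric. A symmetric triangular matrix is diagonal, so this proves~\eqref{moments}.

\medskip\noindent\textbf{i) Triangularity.}
Let $r_k$ be the squared distance from the $k$-th row of $G$ to the span of the preceding rows. Given those rows, $r_k$ is the squared length of a standard complex Gaussian vector of dimension $N-k+1$. Thus the $r_k$ are independent with densities $r^{N-k}e^{-r}/(N-k)!$, and $\langle r_1^{\lambda_1}\cdots r_n^{\lambda_n}\rangle=c_\lambda$.

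Now $e_k(x)$ is the sum of the principal $k\times k$ minors of $AW$, and the leading $k\times k$ minor of the Gram matrix $W$ is $r_1\cdots r_k$. Hence, as a polynomial in $a$,
\[
e_k(x)=\sum_{|S|=k}\det[W_{ij}]_{i,j\in S}\prod_{j\in S}a_j=(r_1a_1)\cdots(r_ka_k)+\lt.
\]
Taking products gives $E_\mu(x)=\prod_k(r_ka_k)^{\mu_k}+\lt$. By $(*)$, $s_\lambda-E_\lambda$ is a combination of the $E_\mu$ with $\mu<\lambda$, so likewise $s_\lambda(x)=\prod_k(r_ka_k)^{\lambda_k}+\lt$. The coefficients are polynomials in Gaussian variables, and averaging yields
\[
\langle s_\lambda(x)\rangle=c_\lambda\,a^\lambda+\lt.
\]
This polynomial is symmetric in $a$, because the rows of $G$ are exchangeable. By $(*)$ it has the form~\eqref{C}, with $C_{\lambda\lambda}=c_\lambda$ and $C_{\lambda\mu}=0$ for $\mu>\lambda$.

\medskip\noindent\textbf{ii) Symmetry.}
Let $H$ be an independent copy of $G$, and put $Y=H^\dagger BH$ with $B=\diag(b_1,\ldots,b_n)$ real. Fix $G$, and absorb into $H$ a unitary matrix which diagonalises $X$. Then $\tr XY$ has the law of $\sum_{j,k=1}^n x_jb_k|H_{kj}|^2$, where the $|H_{kj}|^2$ are independent exponential variables of mean one. For small $t$ we therefore have
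\begin{equation}\label{mgf}
\big\langle e^{t\tr XY}\big\rangle_H=\prod_{j,k=1}^n\frac1{1-tx_jb_k}.
\end{equation}
Take the coefficient of $t^d$ using~\eqref{cauchy}, and then average over $G$ using~\eqref{C}. The result is
\[
\frac1{d!}\Big\langle\big(\tr\,G^\dagger AG\,H^\dagger BH\big)^d\Big\rangle_{G,H}
=\sum_{|\lambda|=|\mu|=d}C_{\lambda\mu}\,s_\mu(a)s_\lambda(b).
\]
Since $G$ and $H$ are independent with the same law, the left-hand side is unchanged when $a$ and $b$ are exchanged. The products $s_\mu(a)s_\lambda(b)$ are linearly independent, so $C_{\lambda\mu}=C_{\mu\lambda}$.
\end{proof}

\section{From the moments to the eigenvalue PDF}\label{sec:pdf}

We need the following standard uniqueness statement. We allow signed measures, so that the positivity of~\eqref{pdf} need not be checked in advance.

\begin{lemma}\label{L:unique}
Let $\sigma$ be a signed measure on $\mathbb R^n$ which is invariant under permutations of the coordinates, and suppose that $\int e^{\varepsilon\sum_j|x_j|}\,d|\sigma|<\infty$ for some $\varepsilon>0$. If $\int s_\lambda\,d\sigma=0$ for all $\lambda$, then $\sigma=0$.
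\end{lemma}

\begin{proof}
Every symmetric polynomial has integral zero. By invariance, so does every polynomial. The Fourier transform $\int e^{iz\cdot x}d\sigma(x)$ is holomorphic for $\max_j|\mathrm{Im}\,z_j|<\varepsilon$, and all its derivatives at $z=0$ vanish. It is therefore identically zero, whence $\sigma=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
With $\chi$ denoting an indicator function, let
\begin{equation}\label{w}
w_j(x)=\frac{(x/a_j)^{N-n}e^{-x/a_j}}{|a_j|}\,\chi_{x/a_j>0},
\qquad\text{so that}\qquad
\int_{\mathbb R}x^mw_j(x)\,dx=(m+N-n)!\,a_j^m
\end{equation}
for either sign of $a_j$. Consider the symmetric function on $\mathbb R^n$ given by
\begin{equation}\label{p}
p(x)=\frac1{n!\prod_{l=1}^n(N-l)!}\,\frac{\Delta_n(x)}{\Delta_n(a)}\,\det[w_j(x_i)]_{i,j=1}^n.
\end{equation}
Andr\'eief's identity~\cite{An}, obtained by expanding both determinants, states that
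\[
\int_{\mathbb R^n}\det[f_k(x_i)]\det[w_j(x_i)]\,dx=n!\,\det\Big[\int_{\mathbb R}f_k(x)w_j(x)\,dx\Big]
\]
whenever the products $f_kw_j$ are integrable. With $f_k(x)=x^{\lambda_k+n-k}$, and in view of~\eqref{schur-def} and~\eqref{w}, it gives
\[
\int_{\mathbb R^n}s_\lambda(x)p(x)\,dx
=\frac{\det\big[(\lambda_k+N-k)!\,a_j^{\lambda_k+n-k}\big]_{j,k=1}^n}{\Delta_n(a)\prod_{l=1}^n(N-l)!}
=c_\lambda\,s_\lambda(a).
\]
By Proposition~\ref{P:schur}, the law of $x_1,\ldots,x_n$, listed in uniformly random order, has the same Schur moments. Both measures have an exponential moment. For $p$ this is clear from~\eqref{w}. For the eigenvalues it holds because $|x_j|\le\|A\|\tr GG^\dagger$, and $\tr GG^\dagger$ is a sum of $nN$ independent exponential variables. Lemma~\ref{L:unique}, applied to the difference of the two measures, shows that they coincide.

Thus the $x_j$ are almost surely distinct and non-zero, and when arranged increasingly they have the PDF $n!\,p(x)$. Suppose that exactly $m$ of them are negative. By~\eqref{a-order} and~\eqref{w}, the matrix $[w_j(x_i)]$ is then block diagonal, with blocks of sizes $m\times n_0$ and $(n-m)\times(n-n_0)$. Its rank is less than $n$ unless $m=n_0$, which proves~\eqref{x-order}. For $m=n_0$ its determinant is the product of the determinants of the two blocks. Extracting $x_i^{N-n}$ from each row and $|a_j|^{-1}a_j^{n-N}$ from each column turns $n!\,p(x)$ into~\eqref{pdf}.
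\end{proof}

\begin{remark}
For $n=N$, a change of variables in~\cite[Sec.~A.3]{FIL} expresses the eigenvalue PDF as an explicit factor times the hyperbolic HCIZ integral. Read in reverse, that calculation evaluates the integral, including its constant, as a consequence of the proof above.
\end{remark}

\section{The case $n>N$}\label{sec:tall}

The case $n>N$ is raised as a question in~\cite{FIL}, and falls within the scope of Kieburg's theory~\cite{Ki}. It is not needed for Theorem~\ref{T1}, but it requires no new idea.

\begin{prop}
Let $n>N$, assume~\eqref{a-order}, and put $u_j(x)=|a_j|^{-1}e^{-x/a_j}\chi_{x/a_j>0}$. Then the eigenvalues $x_1<\cdots<x_N$ of $X$ have the PDF
\begin{equation}\label{tall}
\frac1{\prod_{l=1}^N(N-l)!}\,\frac{\Delta_N(x)}{\Delta_n(a)}\,
\det\begin{bmatrix}
\big\{a_j^{n-N}u_j(x_i)\big\}_{i=1,\ldots,N;\ j=1,\ldots,n}\\[1ex]
\big\{a_j^{n-i}\big\}_{i=N+1,\ldots,n;\ j=1,\ldots,n}
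\end{bmatrix}.
\end{equation}
\end{prop}

\begin{proof}
The spectrum of $AW$ now consists of $x_1,\ldots,x_N$ and $n-N$ zeros. The proof of Proposition~\ref{P:schur} still applies: we have $r_k=0$ almost surely for $k>N$, and the zero eigenvalues contribute trivial factors to~\eqref{mgf}. If $\lambda_{N+1}=0$, then $s_\lambda(x_1,\ldots,x_N,0,\ldots,0)=s_\lambda(x_1,\ldots,x_N)$ by~\eqref{schur-def}, and we obtain
\begin{equation}\label{tall-moments}
\langle s_\lambda(x_1,\ldots,x_N)\rangle=s_\lambda(a)\prod_{k=1}^N\frac{(\lambda_k+N-k)!}{(N-k)!}.
\end{equation}
Next, multiply~\eqref{tall} by $s_\lambda(x)/N!$, expand the determinant $\Delta_N(x)s_\lambda(x)$, and integrate over $\mathbb R^N$ row by row. The $N!$ terms are equal, and for $k\le N$ the $k$-th row becomes $(\lambda_k+N-k)!\,a_j^{\lambda_k+n-k}$. The integral is therefore equal to~\eqref{tall-moments}. The tail bounds are as before, and Lemma~\ref{L:unique} on $\mathbb R^N$ completes the proof.
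\end{proof}

\section{Conclusion and outlook}

We have derived the eigenvalue PDF of $G^\dagger AG$ from a moment identity which is polynomial in $A$. The signature enters only at the last step, through the supports of the weights~\eqref{w}. The moment identity has real and quaternion analogues in terms of zonal polynomials~\cite{Ja,HSS}. Section~\ref{sec:pdf}, on the other hand, depends on the determinant formula~\eqref{schur-def}, and it would be interesting to find a substitute for it in those settings.

\begin{thebibliography}{99}\small

\bibitem{An} C.~Andr\'eief, Note sur une relation entre les int\'egrales d\'efinies des produits des fonctions, \emph{M\'em. Soc. Sci. Phys. Nat. Bordeaux} (3) \textbf{2} (1886), 1--14.

\bibitem{BGS} A.~Borodin, V.~Gorin and E.~Strahov, Product matrix processes as limits of random plane partitions, arXiv:1806.10855.

\bibitem{FIL} P.~J.~Forrester, J.~R.~Ipsen and D.-Z.~Liu, Matrix product ensembles of Hermite type and the hyperbolic Harish-Chandra--Itzykson--Zuber integral, \emph{Ann. Henri Poincar\'e} \textbf{19} (2018), 1307--1348; arXiv:1702.07100.

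\bibitem{FR} P.~J.~Forrester and E.~M.~Rains, Interpretations of some parameter dependent generalizations of classical matrix ensembles, \emph{Probab. Theory Relat. Fields} \textbf{131} (2005), 1--61.

\bibitem{Fy} Y.~V.~Fyodorov, Negative moments of characteristic polynomials of random matrices: Ingham--Siegel integral as an alternative to Hubbard--Stratonovich transformation, \emph{Nucl. Phys. B} \textbf{621} (2002), 643--674.

\bibitem{FS} Y.~V.~Fyodorov and E.~Strahov, Characteristic polynomials of random Hermitian matrices and Duistermaat--Heckman localisation on non-compact K\"ahler manifolds, \emph{Nucl. Phys. B} \textbf{630} (2002), 453--491.

\bibitem{GM} V.~Gorin and A.~W.~Marcus, Crystallization of random matrix orbits, arXiv:1706.07393.

\bibitem{HSS} P.~J.~Hanlon, R.~P.~Stanley and J.~R.~Stembridge, Some combinatorial aspects of the spectra of normally distributed random matrices, \emph{Contemp. Math.} \textbf{138} (1992), 151--174.

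\bibitem{HC} Harish-Chandra, Differential operators on a semisimple Lie algebra, \emph{Amer. J. Math.} \textbf{79} (1957), 87--120.

\bibitem{IZ} C.~Itzykson and J.-B.~Zuber, The planar approximation. II, \emph{J. Math. Phys.} \textbf{21} (1980), 411--421.

\bibitem{Ja} A.~T.~James, Distributions of matrix variates and latent roots derived from normal samples, \emph{Ann. Math. Statist.} \textbf{35} (1964), 475--501.

\bibitem{Ki} M.~Kieburg, Products of complex rectangular and Hermitian random matrices, arXiv:1908.09408.

\bibitem{KZ} M.~Kieburg and J.~Zhang, Derivative principles for invariant ensembles, arXiv:2007.15259.

\bibitem{KR} A.~B.~J.~Kuijlaars and P.~Rom\'an, Spherical functions approach to sums of random Hermitian matrices, \emph{Int. Math. Res. Not.} (2019), 1005--1029.

\bibitem{KS} S.~Kumar and S.~Sai Charan, Spectral statistics for the difference of two Wishart matrices, arXiv:2011.07362.

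\bibitem{Mac} I.~G.~Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem{Saw} J.~G.~Saw, Zonal polynomials: an alternative approach, \emph{J. Multivariate Anal.} \textbf{7} (1977), 461--467.

\bibitem{Ta} A.~Takemura, \emph{Zonal Polynomials}, IMS Lecture Notes--Monograph Series \textbf{4}, Institute of Mathematical Statistics, Hayward, 1984.

\end{thebibliography}

\end{document}
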